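\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The quasiconvex extension property]{A characterization of the quasiconvex extension property for subspaces}
\author{Claude}
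\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26B25, 46A55; Secondary 46A04, 52A41}
\keywords{quasiconvex function, extension, topological vector space, Fr\'echet space, quojection}

\begin{abstract}
Consider a topological vector space $X$, a subspace $Y$, and an open convex set $A$ meeting $Y$. De Bernardi and Vesel\'y proved that extendability of all continuous quasiconvex functions from $A\cap Y$ to $A$, denoted $(QE)$, implies the analogous property $(CE)$ for convex functions, and that the converse holds if $X/Y$ has a continuous norm. We determine the exact relation, with no assumption on $X$, $Y$ or $A$: $(QE)$ is equivalent to $(CE)$ together with two separation conditions that do not depend on $A$. If $X$ is locally convex, $Y$ is closed and $X/Y$ is metrizable, these reduce to one condition on kernels of seminorms.

It follows that $(CE)$ does not imply $(QE)$, even for closed subspaces of $C^\infty[-1,1]$. The two properties are equivalent for all closed subspaces of a Fr\'echet space $X$ if and only if $X$ is isomorphic to a Banach space or to the product of one with $\R^\N$. They are equivalent for all superspaces of a Fr\'echet space $Y$ if and only if $Y$ is a quojection. We also characterize extendability of a single function.
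\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A real function on a convex set is {\em quasiconvex} when each of the sets $\{f\le\alpha\}$ is convex. This class is stable under maxima and nondecreasing changes of scale, but not under sums, and its extension theory differs from that of convex functions. We study extensions from subspaces, using the terminology of \cite{DV}.

\begin{quote}
Throughout, $X$ is a real topological vector space, $Y$ is a subspace of $X$, and $A\subset X$ is an open convex set with $A\cap Y\neq\emptyset$. The couple $(X,Y)$ has the {\em $QE(A)$-property} if all continuous quasiconvex functions on $A\cap Y$ are restrictions of continuous quasiconvex functions on $A$. Replacing ``quasiconvex'' by ``convex'' gives the {\em $CE(A)$-property}.
\end{quote}

The convex problem was investigated in \cite{BMV,VZ,DV1,DV2}. For instance, $CE(A)$ always holds in separable locally convex spaces. For the quasiconvex problem, results of a finite-dimensional nature were obtained in \cite{DB}. De Bernardi and Vesel\'y \cite[Theorems~4.1 and~4.4]{DV} then showed that $QE(A)$ implies $CE(A)$, and that the converse is true provided
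\begin{equation}\label{E:old}
A\cap Y=d^{-1}(0)\quad\text{for a continuous convex }d\colon A\to[0,\infty).
\end{equation}
This hypothesis amounts to saying that $Y$ is closed and $X/Y$ has a continuous norm (Remark~\ref{R:old}). It covers closed subspaces of normed spaces, but every non-normable Fr\'echet space has a closed subspace that violates it. Their later work (see \cite{DV3} and its references) concerns extensions from convex bodies in normed spaces. We know of no improvement of the theorem for subspaces.

One might hope to replace \eqref{E:old} by closedness of $Y$. This turns out to be impossible, and our main result (Theorem~\ref{T:main}) gives the exact replacement.

\smallskip\noindent
{\em The couple $(X,Y)$ has the $QE(A)$-property if and only if it has the $CE(A)$-property and satisfies the following two conditions.
\begin{enumerate}
\item[$(S)$] If $g,h$ are continuous convex functions on $X$ and $g<h$ on $Y$, then $g<h$ on the kernel of some continuous seminorm vanishing on $Y$.
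\item[$(G)$] If $g_1,g_2,\dots$ are continuous convex functions on $X$ and the system $g_n\le0$ $(n\in\N)$ has no solution in $Y$, then it has no solution in the common kernel of some sequence of continuous seminorms vanishing on $Y$.
\end{enumerate}}
\smallskip

Section~\ref{S:prel} collects the tools. In Section~\ref{S:single} we describe the individual functions that can be extended; this adds to \cite{DV} already for Banach spaces (Corollary~\ref{C:normed}). Section~\ref{S:main} contains the main theorem, with its versions for functions that are bounded, bounded above, or bounded below. There we also prove the following linear form of it (Theorem~\ref{T:metr}).

\smallskip\noindent
{\em Let $X$ be locally convex, $Y$ closed and $X/Y$ metrizable. Then $QE(A)$ holds if and only if $CE(A)$ holds and, for every continuous seminorm $p$ on $X$, there is a continuous seminorm $d$ with $Y\subset\ker d\subset Y+\ker p$. In particular, if $X$ also has a continuous norm, then \eqref{E:old} is necessary for $QE(A)$.}
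\smallskip

In Section~\ref{S:appl} we determine the Fr\'echet spaces for which $CE$ and $QE$ agree with respect to all superspaces, and those for which they agree with respect to all closed subspaces. We also give examples showing that neither $(S)$ nor $(G)$ can be omitted, that the linear form fails without metrizability, and that $QE(X)$ does not imply $QE(A)$, even for a closed hyperplane of a Banach space.

\section{Preliminaries}\label{S:prel}

Topological vector spaces (t.v.s.) need not be Hausdorff or locally convex. A Fr\'echet space is a complete metrizable locally convex space, and $\omega:=\R^\N$. Functions are real-valued. Symbols such as $[f<\alpha]$ or $[g=h]$ denote subsets of the domains of the functions involved. We write $f\vee g:=\max\{f,g\}$ and $f^+:=f\vee0$, and $E_n\nearrow E$ stands for an increasing sequence of sets with union $E$. After a translation by an element of $Y$, any given point of $A\cap Y$ can be taken as the origin.

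Let $\cP$ be the set of all continuous seminorms on $X$. For $p\in\cP$ put $B_p:=[p<1]$. The terms $p$-open, $p$-continuous, $p$-Lipschitz and so on, as well as the closure $\overline E^p$ and the distance $\dist_p$, refer to the seminormed space $(X,p)$. We abbreviate
$$
Y_p:=\overline Y^p=\ker\dist_p(\cdot,Y).
$$
If $p$ vanishes on $Y$, then $Y_p=\ker p$. Hence the subspaces $Y_p$ are precisely the kernels of the continuous seminorms vanishing on $Y$.

\begin{lemma}\label{L:basic}\
\begin{enumerate}[(a)]
\item Every nonempty open convex set $D\subset X$ contains a $p$-ball for some $p\in\cP$. For any such $p$, the set $D$ is $p$-open and $\overline D=\overline D^p$.
\item If $F$ is continuous and quasiconvex on $A$ and $\alpha>\inf F$, then $F\vee\alpha$ is $p$-continuous for some $p\in\cP$.
\item Every continuous convex function on $A$ is $p$-continuous for some $p\in\cP$.
\item Let $Z\subset X$ be a subspace, $C$ a relatively $p$-open convex subset of $Z$, and $U$ a $p$-open convex set with $0\in U\cap Z\subset C$. Then $D:=\conv(U\cup C)$ is $p$-open and $D\cap Z=C$.
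\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x_0\in D$, the gauge of $(D-x_0)\cap(x_0-D)$ is a suitable $p$. Now let $D$ contain a $p$-ball centered at $x_0$. If $x\in\overline D^p$, then the segment $[x_0,x)$ lies in the $p$-interior of $D$, so $x\in\overline D$. Since $D$ is open, every point of $D\setminus\{x_0\}$ lies on such a segment.

(b) Let $[F<\alpha]$ contain a $p$-ball. By (a), for $\beta\ge\alpha$ the set $[F<\beta]$ is $p$-open, and $[F\le\beta]=A\cap\bigcap_{\gamma>\beta}\overline{[F<\gamma]}$ is relatively $p$-closed in $A$.

(c) By (a), for some $p$ the function is bounded above on a $p$-ball and $A$ is $p$-open. For a convex function this implies $p$-continuity.

(d) (Cf.\ \cite[Lemma~1.1]{DV1}.) Each $x\in D$ has the form $\lambda u+(1-\lambda)c$ with $u\in U$, $c\in C$ and $0<\lambda\le1$; for $x\in C$ take $u=0$ and $\lambda$ small. So $x$ is a $p$-interior point of $D$. If $x\in Z$, then $u\in U\cap Z\subset C$ and hence $x\in C$.
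\end{proof}

The next fact is well known; see \cite[Proposition~2.4]{DV}.

\begin{lemma}\label{L:levels}
Let $D_t$ $(t>0)$ be open convex sets with union $A$, such that $A\cap\overline{D_s}\subset D_t$ for $s<t$. Then $F(x):=\inf\{t>0:x\in D_t\}$ is continuous and quasiconvex on $A$, and $[F<t]\subset D_t$ for all $t>0$.
\end{lemma}

\begin{proof}
For $t\geq 0$ we have $[F<t]=\bigcup_{0<s<t}D_s$ and $[F\le t]=A\cap\bigcap_{s>t}\overline{D_s}$.
\end{proof}

We shall use three results on convex functions. A t.v.s.\ is {\em conditionally separable} if it is covered by countably many translates of each neighborhood of $0$. Separable spaces have this property.

\begin{theorem}\label{T:CE}\
\begin{enumerate}[(a)]
\item {\rm\cite[Theorem~2.6]{DV1}} The $CE(A)$-property holds if and only if, whenever $C_n\nearrow A\cap Y$ with $C_n$ convex and open in $Y$, there are open convex sets $D_n\nearrow A$ with $D_n\cap Y\subset C_n$.
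\item {\rm\cite[Theorem~4.5]{DV1}} If $X$ is locally convex, $Y$ is closed and $X/Y$ is conditionally separable, then $CE(X)$ holds.
\item {\rm\cite[Corollary~2.3]{DV2}} If $X$ is locally convex and conditionally separable, then $CE(A)$ holds for all $Y$ and $A$.
\end{enumerate}
\end{theorem}

The points at which two level surfaces of a function touch will be handled by means of the following sets.

\begin{definition}
For $p\in\cP$, let $\cK_p$ be the family of all sets $[g=h]$, where $g,h\colon X\to\R$ are $p$-Lipschitz and convex.
\end{definition}

Passing to $g+h$ and $2(g\vee h)$, we can always arrange that $g\le h$. Note that $\cK_p\subset\cK_q$ if $p\le q$. The properties of $\cK_p$ that we need are proved in the Appendix.

\begin{lemma}\label{L:contact}
Let $p\in\cP$.
\begin{enumerate}[(a)]
\item $\cK_p$ contains all $p$-closed convex sets and the complements of all $p$-open convex sets. It is stable under translations, multiplication by positive scalars, and countable intersections.
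\item If $K\in\cK_p$ and $e\in X$, then $K+[-e,e]\in\cK_p$.
\item If $g,h$ are $p$-continuous convex functions on $X$, then $[g=h]$ is a countable union of members of $\cK_p$.
\item Suppose that $p|_Y\ne0$ and that $K_n\in\cK_p$ $(n\in\N)$ are disjoint from $Y$. Then there are $p$-continuous convex functions $g\le h$ on $X$ such that $g<h$ on $Y$, and every subspace $Z\supset Y$ that meets $\bigcup_nK_n$ also meets $[g=h]$.
\end{enumerate}
\end{lemma}

\section{Extendable functions and their characterization}\label{S:single}

Call a continuous quasiconvex function on $A\cap Y$ {\em extendable} if it has a continuous quasiconvex extension to $A$. We begin with the case of one seminorm. The convex hull construction in the next proof is taken from \cite[Lemma~4.2 and Theorem~4.4]{DV}.

\begin{lemma}\label{L:one}
Let $p\in\cP$, let $Z$ be a $p$-closed subspace of $X$, and let $E_n\nearrow A$ be $p$-open convex sets containing $0$. If $f\colon A\cap Z\to[0,\infty)$ is $p$-continuous and quasiconvex, and $f\le n-1$ on $E_n\cap Z$ for each $n\ge1$, then $f$ has a $p$-continuous quasiconvex extension to $A$.
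\end{lemma}

\begin{proof}
For $t>0$ put
$$
C_t:=[f<t],\qquad U_t:=\tfrac{t}{t+1}\bigl(E_{\lceil t\rceil}\cap tB_p\bigr),\qquad D_t:=\conv(U_t\cup C_t).
$$
Since $0\in U_t\cap Z\subset C_t$, Lemma~\ref{L:basic}(d) shows that $D_t$ is $p$-open and $D_t\cap Z=C_t$. Moreover, $\bigcup_tU_t=\bigcup_tD_t=A$.

Let $s<t$. Then $U_s\subset\theta U_t$ for some $\theta\in(0,1)$, so $U_s+\epsilon B_p\subset U_t$ for some $\epsilon>0$. Any $x\in A\cap\overline{D_s}^p$ is a $p$-limit of points $\lambda_iu_i+(1-\lambda_i)c_i$, where $u_i\in U_s$, $c_i\in C_s$ and $\lambda_i\to\lambda$ in $[0,1]$. If $\lambda>0$, then for large $i$
$$
x\in\lambda_i(u_i+\epsilon B_p)+(1-\lambda_i)c_i\subset D_t.
$$
If $\lambda=0$, then $p(\lambda_iu_i)\to0$, so $x$ is a $p$-limit of the points $(1-\lambda_i)c_i\in C_s$. Thus $x\in A\cap Z$ and $f(x)\le s$, and again $x\in D_t$.

Lemma~\ref{L:levels}, applied in $(X,p)$, now gives a $p$-continuous quasiconvex function on $A$. It extends $f$ because $D_t\cap Z=[f<t]$.
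\end{proof}

Condition (ii) below is modeled on Taimanov's classical criterion for continuous extension from a dense set.

\begin{theorem}\label{T:single}
A continuous quasiconvex function $f$ on $A\cap Y$ is extendable if and only if it satisfies the following three conditions.
\begin{enumerate}[(i)]
\item There are open convex sets $E_n\nearrow A$ such that $f$ is bounded above on each $E_n\cap Y$.
\item For each $\alpha>\inf f$ there is $p\in\cP$ such that
$$
A\cap\overline{[f\le\beta]}^p\cap\overline{[f\ge\gamma]}^p=\emptyset\qquad\text{whenever }\alpha\le\beta<\gamma.
$$
\item There are $p_n\in\cP$ such that $A\cap\bigcap_{n\in\N}\overline{[f<-n]}^{p_n}=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a continuous quasiconvex extension of $f$. Then (i) holds with $E_n=[F<n]$, and (ii) holds for any $p$ making $F\vee\alpha$ $p$-continuous (Lemma~\ref{L:basic}(b)). Condition (iii) is trivial if $f$ is bounded below. Otherwise choose $p_n$ so that $F\vee(-n)$ is $p_n$-continuous. At a point of the intersection in (iii) we would have $F\le-n$ for all $n$.

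Conversely, assume (i)--(iii).

\smallskip
{\em Step 1: $f\vee\alpha$ is extendable for every $\alpha>\inf f$.}
We may suppose that $0\in E_1$ and $f(0)<\alpha$. Take $p$ given by (ii) for some $\alpha'\in(f(0),\alpha)$. Then $0\notin\overline{[f\ge\alpha]}^p$. Enlarging $p$, which preserves (ii), we get $B_p\subset E_1$ and $f<\alpha$ on $B_p\cap Y$. Now $A$ and all $E_n$ are $p$-open, and $A\cap Y$ is $p$-dense in $A\cap Y_p$.

For $z\in A\cap Y_p$, consider the infimum and the supremum of $f\vee\alpha$ on $(z+\epsilon B_p)\cap A\cap Y$. Their limits as $\epsilon\to0$ are finite by (i). They are equal, since two numbers $\beta<\gamma$ strictly between them would contradict (ii). The common value defines a $p$-continuous extension $\tilde f$ of $f\vee\alpha$ to $A\cap Y_p$. By density, $\tilde f$ is quasiconvex, satisfies $\tilde f\geq\alpha$, equals $\alpha$ on $B_p\cap Y_p$, and is bounded on each $E_n\cap Y_p$. Lemma~\ref{L:one} therefore applies to $\tilde f-\alpha$, to $Z=Y_p$, and to the sequence $B_p,E_1,E_2,\dots$ with each term repeated sufficiently many times.

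\smallskip
{\em Step 2: gluing.}
Let $m:=\inf f$ and $g:=e^f-e^m$, where $e^{-\infty}=0$. By Step~1, for each $n\ge1$ the function $g\vee2^{-n-1}$ has a continuous quasiconvex extension $G_n$ to $A$. Define continuous nondecreasing functions on $\R$ by
\begin{align*}
\psi_1(t)&:=\min\{t^+,(2t-1)^+\},\\
\psi_n(t)&:=\min\{t^+,(2t-2^{-n})^+,2^{1-n}\}\qquad(n\ge2).
\end{align*}
Then $\psi_n(t)=0$ for $t\le2^{-n-1}$, and $\sup_n\psi_n(t)=t$ for $t\ge0$. Hence $G:=\sup_n\psi_n\circ G_n$ is a nonnegative quasiconvex extension of $g$. It is continuous because $\psi_n\to0$ uniformly. If $m>-\infty$, then $\log(G+e^m)$ is the required extension.

If $m=-\infty$, take $p_n$ from (iii) and put
$$
\delta(x):=\sup_n\min\bigl\{\dist_{p_n}(x,[f<-n]),\,e^{-n}\bigr\}\qquad(x\in A).
$$
This function is continuous and quasiconvex, and it is strictly positive by (iii). At $y\in A\cap Y$, the $n$-th term is zero unless $e^{-n}\le e^{f(y)}$. So $\delta\le g$ on $A\cap Y$, and $\log(G\vee\delta)$ is the required extension.
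\end{proof}

\begin{corollary}\label{C:normed}
Let $Y$ be a closed subspace of a normed space $X$. A continuous quasiconvex function on $A\cap Y$ is extendable if and only if it satisfies {\rm(i)}. In particular, it is extendable whenever it is bounded above on bounded sets.
\end{corollary}

\begin{proof}
Conditions (ii) and (iii) hold with the norm of $X$. For the last assertion, take $E_n=\{x\in A:\|x\|<n\}$.
\end{proof}

\section{The exact relationship between $QE(A)$ and $CE(A)$}\label{S:main}

We restate $(S)$ and $(G)$ in the notation of Section~\ref{S:prel}, and add a condition which is automatic when $X$ is locally convex.

\begin{definition}
We consider the following conditions on the couple $(X,Y)$.
\begin{enumerate}
\item[$(H)$] Every continuous seminorm on $Y$ is majorized on $Y$ by some $p\in\cP$.
\item[$(S)$] If $g,h$ are continuous and convex on $X$ and $g<h$ on $Y$, then $g<h$ on $Y_q$ for some $q\in\cP$.
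\item[$(G)$] If $g_n$ $(n\in\N)$ are continuous and convex on $X$ and $\bigcap_n[g_n\le0]$ is disjoint from $Y$, then it is disjoint from $\bigcap_nY_{q_n}$ for some sequence $\{q_n\}\subset\cP$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:main}
Let $Y$ be any subspace of a t.v.s.\ $X$, and $A$ any open convex set meeting $Y$. Let $\mathcal Q$ be the set of continuous quasiconvex functions on $A\cap Y$.
\begin{enumerate}[(a)]
\item $QE(A)$ holds if and only if $CE(A)$, $(S)$ and $(G)$ hold.
\item All $f\in\mathcal Q$ that are bounded below are extendable if and only if $CE(A)$ and $(S)$ hold.
\item All $f\in\mathcal Q$ that are bounded above are extendable if and only if $(H)$, $(S)$ and $(G)$ hold.
\item All bounded $f\in\mathcal Q$ are extendable if and only if $(H)$ and $(S)$ hold.
\end{enumerate}
\end{theorem}

For the proof we need a countable version of $(S)$.

\begin{lemma}\label{L:Sstar}
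Condition $(S)$ is equivalent to the following one.
\begin{enumerate}
\item[$(S^*)$] If $p\in\cP$ and $K_n\in\cK_p$ $(n\in\N)$ are disjoint from $Y$, then there is $q\in\cP$ such that all $K_n$ are disjoint from $Y_q$.
\end{enumerate}
Moreover, the conclusion of $(S^*)$ always holds when $p|_Y=0$.
\end{lemma}

\begin{proof}
If $p|_Y=0$, then $Y_p=\ker p$, and a $p$-closed set not containing $0$ is disjoint from $\ker p$. If $p|_Y\ne0$, the conclusion of $(S^*)$ follows by applying $(S)$ to the functions from Lemma~\ref{L:contact}(d).

Conversely, let $g,h$ be as in $(S)$. Both are $p$-continuous for some $p\in\cP$. By Lemma~\ref{L:contact}(c), the set $[g\ge h]=[g=g\vee h]$ is a countable union of members of $\cK_p$. It misses $Y$, so by $(S^*)$ it misses some $Y_q$.
\end{proof}

The next proposition is the key step. We construct one function whose level surfaces touch along transformed copies of countably many prescribed sets. Lemma~\ref{L:basic}(b) then forces a single seminorm to exclude all these sets.

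\begin{proposition}\label{P:necS}
If all bounded continuous quasiconvex functions on $A\cap Y$ are extendable, then $(S)$ holds.
\end{proposition}

\begin{proof}
We verify $(S^*)$. Let $p$ and $K_n$ be given. We may suppose that $0\in A$ and, enlarging $p$, that $3B_p\subset A$. By Lemma~\ref{L:Sstar} we may also suppose that $p(e)=1$ for some $e\in Y$. Choose a linear functional $\ell$ with $|\ell|\le p$ and $\ell(e)=1$, and put $Px:=x-\ell(x)e$.

\smallskip
{\em Construction of the function.}
Let $M_1:=\emptyset$, and let $M_2,M_3,\dots$ be an enumeration of the sets
$$
\tfrac1j\bigl(K_n+[-ke,ke]\bigr)\qquad(j,k,n\in\N).
$$
They are disjoint from $Y$, and they belong to $\cK_p$ by Lemma~\ref{L:contact}. Write $M_i=[g_i=h_i]$ with $p$-Lipschitz convex $g_i\le h_i$. Multiply both functions by a small positive constant to get $|g_i|,|h_i|\le2^{-i-2}(1+p)$, and then add $2^{-i}(1+p)$ to both. After these changes,
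\begin{equation}\label{E:sandwich}
\tfrac34\,2^{-i}(1+p)\le g_i\le h_i\le\tfrac54\,2^{-i}(1+p).
\end{equation}
In particular, $h_{i+1}<g_i$. Since $P(Y)\subset Y$, the $p$-continuous convex functions
$$
u_i:=h_i\circ P-\ell,\qquad v_i:=g_i\circ P-\ell
$$
satisfy $u_{i+1}<v_i<u_i$ on $Y$. Define continuous functions from $Y$ into $[0,1]$ by
$$
f_i:=\min\Bigl\{1,\frac{u_i^+}{u_i-v_i}\Bigr\},\qquad f:=\sum_{i=1}^\infty2^{-i}f_i.
$$
For $0\le s<1$, the set $[f_i\le s]=Y\cap[(1-s)u_i+sv_i\le0]$ is convex. Further, $f_i(y)=0$ exactly when $u_i(y)\le0$, and $f_i(y)=1$ exactly when $v_i(y)\ge0$. Consequently,
\begin{equation}\label{E:nested}
f_i(y)<1\ \Longrightarrow\ f_{i+1}(y)=0.
\end{equation}
With $t_i:=1-2^{-i}$ $(i\ge0)$, this gives
$$
[f\le t_{i-1}+2^{-i}s]=[f_i\le s]\qquad(i\ge1,\ 0\le s<1).
$$
So $f$ is quasiconvex. Also $e\in A$ and $f(e)=0$, because $u_1(e)=h_1(0)-1<0$.

\smallskip
{\em Use of an extension.}
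Let $F$ be a continuous quasiconvex extension of $f|_{A\cap Y}$ to $A$. By Lemma~\ref{L:basic}(b), $\Phi:=F\vee\frac12$ is $q$-continuous for some $q\in\cP$ with $q\ge p$. We claim that $Y_q$ misses every $K_n$.

Suppose that $x\in Y_q\cap K_n$. Choose $j\in\N$ so that $w:=Px/j$ satisfies $p(w)\le1$. Then $\ell(w)=0$, and $w\in Y_q\cap M_i$ for some $i\ge2$. The point $z:=w+h_i(w)e$ lies in $Y_q$, and $p(z)<2$ by \eqref{E:sandwich}. For $0<s<1$ we have $z\pm se\in3B_p\cap Y_q$ and
$$
u_i(z+se)=-s,\qquad v_i(z-se)=s.
$$
Thus $z+se$ is a $q$-limit of points of $A\cap Y$ at which $f_i=0$, and $z-se$ is a $q$-limit of points of $A\cap Y$ at which $f_i=1$. By \eqref{E:nested}, $f\le t_{i-1}$ at the former points and $f\ge t_i$ at the latter. As $t_{i-1}\ge\frac12$, we obtain
$$
\Phi(z+se)\le t_{i-1}<t_i\le\Phi(z-se)\qquad(0<s<1).
$$
This contradicts the continuity of $\Phi$ at $z$.
\end{proof}

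\begin{proof}[Proof of Theorem~\ref{T:main}]
{\em Necessity.} Suppose that $0\in A$. In all four cases, $(S)$ follows from Proposition~\ref{P:necS}.

Let $r$ be a continuous seminorm on $Y$. If $R$ is a continuous quasiconvex function on $A$ that agrees on $A\cap Y$ with $r$ or with $\min\{r,1\}$, then $[R<1]$ contains some $B_p$, and so $r\le p$ on $Y$. Hence $(H)$ follows from extendability of bounded functions, and it also follows from $CE(A)$.

Assume that all $f\in\mathcal Q$ bounded below are extendable. We obtain $CE(A)$ by the argument of \cite[Theorem~4.1]{DV}. Let $C_n\nearrow A\cap Y$ be as in Theorem~\ref{T:CE}(a); we may suppose that $0\in C_1$. Lemma~\ref{L:levels}, applied in $Y$ to the sets $\frac t{t+1}C_{\lceil t\rceil}$, gives a nonnegative $f\in\mathcal Q$ with $[f<n]\subset C_n$. If $F$ is a continuous quasiconvex extension of $f$, then the sets $D_n:=[F<n]$ are as required.

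Assume that all $f\in\mathcal Q$ bounded above are extendable, and let the set $K:=\bigcap_n[g_n\le0]$ be as in $(G)$. For $j\in\N$, the function
$$
\delta_j(x):=\sup_n\min\{g_n(jx)^+,1/n\}\qquad(x\in A)
$$
is continuous and quasiconvex, with zero set $A\cap\frac1jK$. So $\log\delta_j$ is well defined and nonpositive on $A\cap Y$, and it has a continuous quasiconvex extension $F_j$ to $A$. Each of the functions $\delta_j$ and $e^{F_j}$ is bounded below, and hence is a uniform limit of its truncations from Lemma~\ref{L:basic}(b). Therefore there is an increasing sequence $\{q_n\}\subset\cP$ generating a topology in which $A$ is open and all these functions are continuous. The closure of $Y$ in this topology is $Z:=\bigcap_nY_{q_n}$. Thus $\delta_j=e^{F_j}>0$ on $A\cap Z$. If $x\in K\cap Z$, then for large $j$ we would have $x/j\in A\cap Z$ and $\delta_j(x/j)=0$. So $K\cap Z=\emptyset$, which proves $(G)$.

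\smallskip
{\em Sufficiency.} In all four cases $(H)$ and $(S)$ are available. Let $f\in\mathcal Q$. We check the conditions of Theorem~\ref{T:single}.

Condition (i) is trivial if $f$ is bounded above. Under $CE(A)$, it follows from Theorem~\ref{T:CE}(a) with $C_n=[f<n]$.

For (ii), let $\alpha>\inf f$, and suppose that $0\in A$ and $f(0)<\alpha$. By Lemma~\ref{L:basic} (used in $X$ and in $Y$) and by $(H)$, there is $p\in\cP$ such that $B_p\subset A$, $f<\alpha$ on $B_p\cap Y$, and $f\vee\alpha$ is $p$-continuous. The $p$-closed convex sets $A_k:=\frac k{k+1}\overline A^p$ satisfy $A_k\nearrow A$. For $\gamma>\alpha$, the set $D_\gamma:=\conv(B_p\cup[f<\gamma])$ is $p$-open and $D_\gamma\cap Y=[f<\gamma]$, by Lemma~\ref{L:basic}(d). The countably many sets
\begin{equation}\label{E:sets}
\bigl(A_k\cap\overline{[f\le\beta]}^p\bigr)\setminus D_\gamma\qquad(k\in\N,\ \beta,\gamma\in\mathbb Q,\ \alpha<\beta<\gamma)
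\end{equation}
belong to $\cK_p$. They miss $Y$, since $f\le\beta$ on $A\cap Y\cap\overline{[f\le\beta]}^p$. By $(S^*)$ they all miss $Y_q$ for some $q\ge p$. For rational $\beta,\gamma$ with $\alpha<\beta<\gamma$, a point of $A\cap\overline{[f\le\beta]}^q\cap\overline{[f\ge\gamma]}^q$ would lie in $Y_q$ and in one of the sets \eqref{E:sets}. So there is no such point. The case of real $\alpha\le\beta<\gamma$ follows by inserting two rationals between $\beta$ and $\gamma$.

Condition (iii) is trivial if $f$ is bounded below. Otherwise we use $(G)$. By Lemma~\ref{L:basic}(b) and $(H)$, choose $p_n\in\cP$ such that $f\vee(-n)$ is $p_n$-continuous. Then $L:=\bigcap_n\overline{[f<-n]}^{p_n}$ misses $A\cap Y$. With $A_k$ as above, each $A_k\cap L$ misses $Y$ and is the common zero set of countably many continuous convex distance functions. Applying $(G)$ for every $k$, we get a sequence $\{q_n\}\subset\cP$ with $A\cap L\cap\bigcap_nY_{q_n}=\emptyset$. Now (iii) holds for the seminorms $p_n+q_n$.
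\end{proof}

\begin{remark}\label{R:old}
Assume \eqref{E:old}, with $0\in A$, and choose $q\in\cP$ so that $A$ is $q$-open and $d$ is $q$-continuous. Then $d=0$ on $A\cap Y_q$, whence $Y_q=Y$. Conversely, if $Y_q=Y$, then \eqref{E:old} holds with $d=\dist_q(\cdot,Y)$. So \eqref{E:old} means that $Y=Y_q$ for some $q$, that is, that $Y$ is closed and $X/Y$ has a continuous norm. In this case $(S)$ and $(G)$ are trivial, and Theorem~\ref{T:main}(a) gives back \cite[Theorem~4.4]{DV}.
\end{remark}

We turn to the linear form of the theorem. Consider the condition
\begin{enumerate}
\item[$(N)$] for every $p\in\cP$ there is $q\in\cP$ such that $Y_q\subset Y+\ker p$.
\end{enumerate}

\begin{observation}\label{O:NS}
In any t.v.s., $(N)$ implies $(S)$.
\end{observation}

\begin{proof}
Functions $g,h$ as in $(S)$ are $p$-continuous for some $p$, and hence invariant under translations by $\ker p$. So $g<h$ on $Y+\ker p$.
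\end{proof}

\begin{theorem}\label{T:metr}
Let $X$ be locally convex, $Y$ closed, and $X/Y$ metrizable. The following are equivalent:
\begin{enumerate}[(i)]
\item $(N)$ holds;
\item every bounded continuous quasiconvex function on $A\cap Y$ is extendable;
\item every continuous quasiconvex function on $A\cap Y$ that is bounded above is extendable.
\end{enumerate}
Moreover, $QE(A)$ holds if and only if $CE(A)$ and $(N)$ hold. If $X$ has a continuous norm, then $(N)$ holds if and only if $X/Y$ has a continuous norm.
\end{theorem}

\begin{proof}
Lift an increasing sequence of seminorms generating the topology of $X/Y$ to seminorms $d_n\in\cP$. Then $Y_{d_n}=\ker d_n$ and $\bigcap_nY_{d_n}=Y$, so $(G)$ holds. Condition $(H)$ holds by local convexity. In view of Theorem~\ref{T:main} and Observation~\ref{O:NS}, we have to show that $(S)$ implies $(N)$.

If $(N)$ fails for $p$, choose $x_n\in\ker d_n\setminus(Y+\ker p)$. The sets $K_n:=x_n+\ker p$ belong to $\cK_p$ and miss $Y$. For every $q\in\cP$, the seminorm $\dist_q(\cdot,Y)$ is majorized by a multiple of some $d_n$, and then $x_n\in Y_q\cap K_n$. Thus $(S^*)$ fails.

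For the last assertion, take for $p$ a continuous norm and use Remark~\ref{R:old}.
\end{proof}

\section{Applications and examples}\label{S:appl}

First we show that closedness of $Y$ cannot replace \eqref{E:old}. We use Eidelheit's theorem \cite{E}: every non-normable Fr\'echet space has a quotient isomorphic to $\omega$.

\begin{corollary}\label{C:counter}
Every separable non-normable Fr\'echet space $X$ with a continuous norm has a closed subspace $Y$ such that, for every open convex $A$ meeting $Y$, the $CE(A)$-property holds but some bounded continuous quasiconvex function on $A\cap Y$ is not extendable.
\end{corollary}

\begin{proof}
Choose $Y$ with $X/Y\cong\omega$. Since $\omega$ has no continuous norm, the claim follows from Theorems~\ref{T:CE}(c) and~\ref{T:metr}.
\end{proof}

For example, by Borel's theorem on Taylor series, one can take $X=C^\infty[-1,1]$ and $Y=\{u:u^{(k)}(0)=0\text{ for all }k\ge0\}$. Here $CE(A)$ and $(G)$ hold, so $(S)$ cannot be omitted from Theorem~\ref{T:main}(a).

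A Fr\'echet space $Y$ is a {\em quojection} if the quotient space $Y/\ker r$ is normable for every continuous seminorm $r$ on $Y$; this class goes back to \cite{BD}. It contains all countable products of Banach spaces, as well as $C(\R^n)$ and $L^s_{\rm loc}(\R^n)$ for $1\le s\le\infty$.

\begin{theorem}[Fixed subspace]\label{T:quoj}
For a Fr\'echet space $Y$, the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is a quojection;
\item $CE(A)$ and $QE(A)$ are equivalent for every t.v.s.\ $X$ containing $Y$ and every $A$;
\item every bounded continuous quasiconvex function on $Y$ has a continuous quasiconvex extension to every locally convex space containing $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Since $CE(A)$ implies $(H)$, both (ii) and (iii) will follow from Theorem~\ref{T:main} once we show that $(H)$ implies $(N)$ and $(G)$.

Let $p\in\cP$. The quotient $Y/(Y\cap\ker p)$ is a normable Fr\'echet space. Lift a norm defining its topology to a seminorm $r$ on $Y$, and choose $q\in\cP$ with $q\ge p$ on $X$ and $q\ge r$ on $Y$. If $x\in Y_q$ is a $q$-limit of points $y_k\in Y$, then $\{y_k\}$ is $r$-Cauchy. So it converges in $r$, and hence in $p$, to some $y\in Y$. Then $p(x-y)=0$, which proves $(N)$.

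Given $g_n$ as in $(G)$, choose an increasing sequence $\{q_n\}\subset\cP$ that generates the topology of $Y$ and is such that $g_n$ is $q_n$-continuous. For $x\in\bigcap_nY_{q_n}$, pick $y_n\in Y$ with $q_n(x-y_n)<1/n$. This sequence is Cauchy in $Y$, and its limit $y$ satisfies $q_n(x-y)=0$ for all $n$. Hence $g_n(x)=g_n(y)$ for all $n$, which proves $(G)$.

Now suppose that (i) fails. Let $r_1\le r_2\le\dots$ be seminorms generating the topology of $Y$, with $Y/\ker r_1$ not normable. Let $W_n$ be the completion of the normed space $(Y/\ker r_n,r_n)$, and let $j_n\colon Y\to W_n$ and $\pi_n\colon W_n\to W_1$ be the canonical maps, so that $\pi_nj_n=j_1$. Identify $Y$ with a closed subspace of $W:=\prod_nW_n$ by $y\mapsto(j_ny)_n$, and put $p_n(w):=\max_{k\le n}\|w_k\|$.

The set of first coordinates of the points of $\overline Y^{p_n}\subset W$ is $\pi_n(W_n)$. If $\overline Y^{p_n}\subset Y+\ker p_1$, then $\pi_n(W_n)=j_1(Y)$. In that case $j_n$ induces a continuous bijection of $Y/\ker r_1$ onto the Banach space $W_n/\ker\pi_n$, which is impossible by the open mapping theorem. So we can choose $x_n\in\overline Y^{p_n}\setminus(Y+\ker p_1)$ for every $n$.

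Let $X$ be the closed linear span of $Y\cup\{x_n:n\in\N\}$ in $W$. Every continuous seminorm on $X$ is majorized by a multiple of some $p_n$, so $(N)$ fails for $(X,Y)$. On the other hand, $X/Y$ is separable, so $CE(X)$ holds by Theorem~\ref{T:CE}(b). By Theorem~\ref{T:metr}, both (ii) and (iii) fail.
\end{proof}

For the next result we need a theorem of Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR}: a Fr\'echet space which is isomorphic neither to a Banach space nor to the product of a (possibly trivial) Banach space with $\omega$ contains a closed infinite-dimensional nuclear subspace with a continuous norm.

\begin{theorem}[Fixed ambient space]\label{T:ambient}
For a Fr\'echet space $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is isomorphic to $E$ or to $E\times\omega$ for some Banach space $E$;
\item $CE(A)$ and $QE(A)$ are equivalent for every closed subspace $Y$ and every $A$;
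\item every bounded continuous quasiconvex function on a closed subspace of $X$ has a continuous quasiconvex extension to $X$.
\end{enumerate}
If $X$ is separable, these conditions hold if and only if $QE(A)$ holds for all closed $Y$ and all $A$.
\end{theorem}

\begin{proof}
Assume (i). By Theorem~\ref{T:metr}, it suffices to verify $(N)$ for every closed $Y$. This is clear if $X=E$. If $X=E\times\omega$, put $p_n(e,w):=\|e\|+\sum_{k\le n}|w_k|$. Then $\ker p_n\cong\omega$. Continuous linear images of $\omega$ in Hausdorff locally convex spaces are closed, so the image of $\ker p_n$ in $X/Y$ is closed. Thus $Y+\ker p_n$ is closed. It is even $p_n$-closed, because $p_n$ defines the topology of $X/\ker p_n$. So $Y_{p_n}\subset Y+\ker p_n$ for all $n$, which gives $(N)$.

If (i) fails, let $X_0\subset X$ be a closed infinite-dimensional nuclear subspace with a continuous norm. It is separable and not normable. Take $Y\subset X_0$ from Corollary~\ref{C:counter}. Some bounded continuous quasiconvex function on $Y$ does not extend even to $X_0$, so (iii) fails.

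To see that (ii) fails, we show that $(X,Y)$ has the $CE(X)$-property. Let $C_n\nearrow Y$ be convex and open in $Y$, with $0\in C_1$. Since $Y$ is nuclear, and hence a Schwartz space, there are $q\in\cP$ and finite sets $T_k\subset Y$ with $2kB_q\cap Y\subset T_k+C_1$ for all $k$. Choose $n_1<n_2<\dots$ with $T_k\subset C_{n_k}$. By convexity, $kB_q\cap Y\subset C_{n_k}$. Theorem~\ref{T:CE}(a) applies with $D_n:=kB_q$ for $n_k\le n<n_{k+1}$, and $D_n:=\emptyset$ for $n<n_1$.

The last assertion follows from Theorem~\ref{T:CE}(c).
\end{proof}

We close with three examples that mark the limits of Theorems~\ref{T:main} and~\ref{T:metr}.

\begin{example}
{\em Condition $(G)$ cannot be omitted, even for closed subspaces of Hausdorff locally convex spaces.}
Let $\Gamma$ be an uncountable set disjoint from $\N$. Let $X$ consist of all $x\colon\N\cup\Gamma\to\R$ that are finitely supported on $\Gamma$ and satisfy $x(n)=\sum_{\gamma\in\Gamma}x(\gamma)$ for all large $n\in\N$. Give $X$ the topology of pointwise convergence. The closed subspace $Y:=\{x\in X:x|_\Gamma=0\}$ consists of the functions with finite support contained in $\N$.

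Each $p\in\cP$ depends on finitely many coordinates. Hence $Y_p=Y+\ker p$ and $X$ is conditionally separable, so $(S)$ holds and $CE(A)$ holds for every $A$. The system $|x(n)-1|\le0$ $(n\in\N)$ has no solution in $Y$. But, given $\{q_n\}\subset\cP$, there is $\gamma\in\Gamma$ on which no $q_n$ depends, and the indicator function of $\N\cup\{\gamma\}$ is a solution in $\bigcap_nY_{q_n}$. So $(G)$ fails. Thus all continuous quasiconvex functions that are bounded below are extendable, while $QE(A)$ fails for every $A$.
\end{example}

\begin{example}
{\em Without metrizability of $X/Y$, condition $(N)$ is not necessary for $QE(X)$.}
Let $Y=c_{00}\subset\ell_2$. For each sequence $\epsilon=\{\epsilon_n\}$ of positive numbers, put
$$
H_\epsilon:=\Bigl\{x\in\ell_2:\ \epsilon_n^{-1}\Bigl(\sum_{k>n}x_k^2\Bigr)^{1/2}\to0\Bigr\}.
$$
These subspaces contain $Y$ properly, their intersection is $Y$, and any countably many of them contain a common one. Using a Hamel basis, choose a seminorm $d_\epsilon$ on $\ell_2$ with kernel $H_\epsilon$. Let $X$ be $\ell_2$ with the topology generated by its norm and all $d_\epsilon$. Then $Y$ is closed in $X$ and carries its norm topology. So $CE(X)$ follows from Theorem~\ref{T:CE}(c) applied to the Hilbert space $\ell_2$. Each $q\in\cP$ is norm continuous on some $H_\eta$, whence $Y_q\supset H_\eta\ne Y$. Thus $(N)$ fails for $p=\|\cdot\|$.

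Now let $U\supset Y$ be a relatively norm open subset of some $H_\eta$. The sets $Q_n:=\{y:\|y\|\le n,\ y_k=0\text{ for }k>n\}$ are compact. Choose $0<\epsilon_n\le\eta_n$ so that $U$ contains all points of $H_\eta$ within distance $\epsilon_n$ of $Q_n$. Then $Y_{d_\epsilon}=H_\epsilon\subset U$. Any countably many continuous convex functions on $X$ are norm continuous on a common $H_\eta$. Taking $U=H_\eta\cap[g<h]$ and $U=H_\eta\cap\bigcup_n[g_n>0]$, we obtain $(S)$ and $(G)$. Hence $QE(X)$ holds.
\end{example}

By Theorem~\ref{T:main}, $QE(A)$ depends on $A$ only through $CE(A)$. The implication $CE(X)\Rightarrow CE(A)$ was proved in \cite{DV2} for conditionally separable $Y$. The last example, which uses a familiar counting argument for almost disjoint families, shows that it fails in general.

\begin{example}
{\em For a closed hyperplane of a Banach space, $CE(A)$ and $QE(A)$ can fail.}
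Let $X=\ell_\infty\times\R$ and $Y=\ell_\infty\times\{0\}$. Composition with the projection onto $Y$ shows that $CE(X)$ and $QE(X)$ hold. Let $\mathcal M$ be a maximal almost disjoint family of infinite subsets of $\N$, of cardinality $\mathfrak c$. For $\sigma\colon\mathcal M\to\{-1,1\}$ define
$$
p_\sigma(y,t):=\sup_{a\in\mathcal M}\ \limsup_{n\in a}|y_n+\sigma(a)t|,\qquad A_\sigma:=[p_\sigma<1].
$$
By maximality, $p_\sigma(y,0)=\limsup_n|y_n|$. So $f(y):=\sup_nn(y_n-1)^+$ is locally a finite maximum on $A_\sigma\cap Y$, and it is continuous and convex there.

Suppose that $f$ has a convex extension $F$ to $A_\sigma$. By the Hahn--Banach theorem, there are $c_n\in\R$ with $n(y_n+c_nt-1)\le F(y,t)$ on $A_\sigma$. Dividing by $n$ and using homogeneity, we get
$$
\limsup_n\,(y_n+c_nt)\le p_\sigma(y,t)\qquad\text{for all }(y,t)\in X.
$$
For $a\in\mathcal M$ we have $p_\sigma(2\chi_a,\pm1)=2\pm\sigma(a)$, and therefore $c_n\to\sigma(a)$ along $a$. Thus the sequence $\{c_n\}$ determines $\sigma$. There are only $\mathfrak c$ real sequences but $2^{\mathfrak c}$ maps $\sigma$. So $CE(A_\sigma)$, and with it $QE(A_\sigma)$, fails for some $\sigma$.
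\end{example}

\section*{Appendix: proof of Lemma~\ref{L:contact}}

The proof uses standard manipulations with differences of convex functions, in the spirit of Hartman \cite{H}. Let $\mathcal L$ be the space of differences of $p$-Lipschitz convex functions on $X$. It is a vector lattice, because $|g-h|=2(g\vee h)-(g+h)$. The members of $\cK_p$ are the zero sets of the members of $\mathcal L$.

\begin{proof}[Proof of Lemma~\ref{L:contact}]
(a) Clearly $\emptyset,X\in\cK_p$, and $\cK_p$ is stable under translations and positive multiples. A nonempty $p$-closed convex set is the zero set of its distance function. If $D$ is a $p$-open convex set containing $0$, its gauge $\mu$ is $p$-Lipschitz and $X\setminus D=[\mu=\mu\vee1]$. Finally, let $K_n=[g_n=h_n]$ with $g_n\le h_n$. After rescaling, the Lipschitz constants of $g_n,h_n$ and their absolute values at $0$ are at most $2^{-n}$. Then $\bigcap_nK_n=[\sum_ng_n=\sum_nh_n]\in\cK_p$.

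\smallskip
(b) Let $K=[\phi=0]$ with $0\le\phi\in\mathcal L$. Choose $c$ such that $|\phi(x+te)-\phi(x)|\le c|t|$ for all $x$ and $t$. A point $x$ lies in $K+[-e,e]$ exactly when $\min_{|t|\le1}\phi(x+te)=0$. Hence $K+[-e,e]$ is the intersection of the zero sets of the functions
$$
x\mapsto\Bigl(\min_{j=-n,\dots,n}\phi\bigl(x+\tfrac jne\bigr)-\tfrac cn\Bigr)^+\qquad(n\in\N).
$$
These belong to $\mathcal L$, so (a) applies.

\smallskip
(c) The sets
$$
W_k:=\bigl\{x:\ p(x)\le k\text{ and }g\vee h\le k\text{ on }x+\tfrac1kB_p\bigr\}\qquad(k\in\N)
$$
are $p$-closed and convex, and they cover $X$. Fix $k$ with $W_k\ne\emptyset$. Since $g$ has a $p$-continuous affine minorant, $g\ge-c$ on $[p\le k]$ for some $c>0$. So every subgradient $\xi$ of $g$ at a point of $W_k$ satisfies $|\xi|\le k(k+c)p$. The supremum of the corresponding supporting affine functions is a $p$-Lipschitz convex function $g_k$ equal to $g$ on $W_k$. Define $h_k$ likewise. Then $W_k\cap[g=h]=W_k\cap[g_k=h_k]\in\cK_p$.

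\smallskip
(d) Fix $e\in Y$ with $p(e)=1$. Arrange the sets $[p\le1]\cap\frac1jK_i$ $(i,j\in\N)$ in a sequence, and let $M_n$ be its $n$-th term translated by $4ne$. Then $M_n\in\cK_p$, $M_n\cap Y=\emptyset$, and every subspace $Z\supset Y$ that meets some $K_i$ meets some $M_n$. Write $M_n=[\phi_n=0]$ with $\phi_n\in\mathcal L$, and define $\psi_n\in\mathcal L$ by
$$
\psi_n(x):=\Bigl(1-|\phi_n(x)|-\bigl(p(x-4ne)-1\bigr)^+\Bigr)^+.
$$
Then $0\le\psi_n\le1$ and $[\psi_n=1]=M_n$. Moreover, $\psi_n$ vanishes outside $4ne+2B_p$, in particular on $[p\le2n]$, and the balls $4ne+2B_p$ are pairwise disjoint.

Fix $n$, and write $\psi_n=u-v$, where $u,v$ are convex and $p$-Lipschitz with some constant $c$, and $u(0)=v(0)=0$. Put $w:=3cp-4nc$ and
$$
u_n:=(u+w)^+,\qquad v_n:=(v+w)^+.
$$
On $[p\ge2n]$ both $u+w$ and $v+w$ are nonnegative, and on $[p\le2n]$ they are equal. So $u_n-v_n=\psi_n$ on $X$. On $[p\le n]$ both are nonpositive, so $u_n=v_n=0$ there.

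It follows that $g:=\sum_nu_n$ and $h:=1+\sum_nv_n$ are finite sums on each $p$-ball. They are therefore $p$-continuous and convex. Finally, $h-g=1-\sum_n\psi_n$ is nonnegative, and its zero set is $\bigcup_nM_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} S.~F.~Bellenot and E.~Dubinsky, {\em Fr\'echet spaces with nuclear K\"othe quotients}, Trans. Amer. Math. Soc. {\bf 273} (1982), 579--594.

\bibitem{BPR} C.~Bessaga, A.~Pe\l czy\'nski and S.~Rolewicz, {\em On diametral approximative dimension and linear homogeneity of $F$-spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 9} (1961), 677--683.

\bibitem{BMV} J.~Borwein, V.~Montesinos and J.~Vanderwerff, {\em Boundedness, differentiability and extensions of convex functions}, J. Convex Anal. {\bf 13} (2006), 587--602.

\bibitem{DB} C.~A.~De Bernardi, {\em On the extension of continuous quasiconvex functions}, J. Optim. Theory Appl. {\bf 187} (2020), 421--430.

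\bibitem{DV1} C.~A.~De Bernardi and L.~Vesel\'y, {\em Extension of continuous convex functions from subspaces I}, J. Convex Anal. {\bf 21} (2014), 1065--1084.

\bibitem{DV2} C.~A.~De Bernardi and L.~Vesel\'y, {\em Extension of continuous convex functions from subspaces II}, J. Convex Anal. {\bf 22} (2015), 101--116.

\bibitem{DV} C.~A.~De Bernardi and L.~Vesel\'y, {\em Extendability of continuous quasiconvex functions from subspaces}, arXiv:2212.13789.

\bibitem{DV3} C.~A.~De Bernardi and L.~Vesel\'y, {\em Extendability of quasiconvex functions in finite-dimensional normed spaces}, arXiv:2603.05206.

\bibitem{E} M.~Eidelheit, {\em Zur Theorie der Systeme linearer Gleichungen}, Studia Math. {\bf 6} (1936), 139--148.

\bibitem{H} P.~Hartman, {\em On functions representable as a difference of convex functions}, Pacific J. Math. {\bf 9} (1959), 707--713.

\bibitem{VZ} L.~Vesel\'y and L.~Zaj\'\i\v cek, {\em On extensions of d.c.\ functions and convex functions}, J. Convex Anal. {\bf 17} (2010), 427--440.

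\end{thebibliography}

\end{document}
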